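\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.0cm,top=3.5cm,bottom=3.5cm,right=3.0cm]{geometry}
\usepackage{mathpazo}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dW}{\mathrm{d}}
\newcommand{\dint}{\textup{d}}
\allowdisplaybreaks

\begin{document}

\title{\textbf{Random polytopes: an elementary proof of the\\ central limit theorem for intrinsic volumes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The quantitative central limit theorem of Th\"ale, Turchi and Wespi for the intrinsic volumes of random polytopes in smooth convex bodies is proved from textbook facts, with a slightly better rate. Steiner's formula and Carath\'eodory's theorem control the difference operators, and the lower variance bound follows from homogeneity. No earlier result on random polytopes is used.
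\end{abstract}

\section{Introduction and main result}

Let $K$ be a convex body in $\RR^n$, $n\geq 2$, of class $C^2_+$, which means that its boundary is twice continuously differentiable and has positive Gaussian curvature at each point. Choose $N\geq n+1$ points $X_1,\ldots,X_N$ independently and uniformly in $K$, and let $K_N$ be their convex hull. This note concerns the asymptotic normality of the intrinsic volumes $V_1(K_N),\ldots,V_n(K_N)$. For the volume it goes back to Reitzner \cite{Reitzner05} and Vu \cite{VuCLT}, and Calka, Schreiber and Yukich \cite{CSY} treated all intrinsic volumes for Poisson points in a ball. The general case has two independent proofs. Lachi\`eze-Rey, Schulte and Yukich \cite{LSY} deduce it from their theory of stabilizing functionals, with a rate free of logarithms. Th\"ale, Turchi and Wespi \cite{TTW} give a shorter argument at the cost of a logarithmic factor, and their method has since been carried to other settings, see \cite{BesauThaele} and the account in \cite{Thaele26}. That argument rests on several substantial results: the normal approximation bound of Chatterjee \cite{Chatterjee} and Lachi\`eze-Rey and Peccati \cite{LRP}, estimates for floating bodies and visibility regions \cite{BaranyDalla,VuConcentration}, and an estimate on the Grassmannian and a lower variance bound, both due to B\'ar\'any, Fodor and V\'igh \cite{BFV}.

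The proof below needs none of these. From \cite{TTW} we keep the plan of applying Stein's method to difference operators, using that $K_N$ almost always contains a fixed large part of $K$. We add this part to the convex hull at the outset, so that the estimates for differences become deterministic. Three observations then do the work.
\begin{itemize}
\item By Steiner's formula it suffices to bound differences of volumes of parallel bodies. This takes a single separating hyperplane. There are no projections and no reduction to the ball.
\item By Carath\'eodory's theorem, the \emph{sum} of all second-order differences involving a given point obeys the same bound as one first-order difference. For such functionals a normal approximation bound has a short direct proof, without recombinations of the sample.
\item Since $V_j$ is homogeneous, moving one sample point radially to $\partial K$ multiplies $\EE V_j(K_N)$ by exactly $1+j/(nN)$. Together with the \emph{upper} estimates, this gives the lower variance bound. It replaces the usual construction of many small simplices near the boundary, see \cite{BFV,PafisPandis,Reitzner05}.
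\end{itemize}

We write $a\ll b$, or $b\gg a$, if $a\leq c\,b$ for all sufficiently large $N$, where $c$ and the threshold for $N$ depend only on $n$ and $K$. The Wasserstein distance of integrable random variables $U$ and $V$ is
\[
\dW(U,V):=\sup_h|\EE h(U)-\EE h(V)|\,,
\]
with $h$ ranging over the $1$-Lipschitz functions on $\RR$. Convergence in this distance implies convergence in distribution. Throughout, $G$ is a standard Gaussian random variable.

\begin{theorem}\label{thm:CLT}
Let $K\subset\RR^n$ be a convex body of class $C^2_+$ and let $j\in\{1,\ldots,n\}$. Then
\[
\dW\biggl(\frac{V_j(K_N)-\EE V_j(K_N)}{\sqrt{\Var V_j(K_N)}},G\biggr)\ll N^{-\frac12+\frac1{n+1}}\,(\log N)^{3-\frac1{n+1}}\,.
\]
In particular, the standardized intrinsic volumes converge in distribution to $G$ as $N\to\infty$.
\end{theorem}

This contains \cite[Theorem 1.1]{TTW}, where the exponent of the logarithm is $3+\frac2{n+1}$. We read the smoothness assumption made there in the usual way as $C^2_+$, in agreement with the uniform curvature bounds used in that paper. We do not recover the logarithm-free rate of \cite{LSY}.

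Section \ref{sec:Background} states the textbook facts we use and proves three auxiliary lemmas. Theorem \ref{thm:CLT} is proved in Section \ref{sec:Proof}.

\section{Background material}\label{sec:Background}

\subsection*{Convex bodies.}
Our reference for convex geometry is \cite{Schneider}. Let $B$ be the Euclidean unit ball of $\RR^n$, let $\kappa_k$ be the volume of the $k$-dimensional unit ball, and let square brackets denote convex hulls. The support function of a non-empty compact convex set $Q$ is $h_Q(u):=\max_{y\in Q}\langle y,u\rangle$. By Blaschke's rolling theorem \cite[Section 3.2]{Schneider}, there are radii $r,R>0$ and compact convex sets $L,M$ such that
\begin{equation}\label{eq:rolling}
K=L+rB\qquad\text{and}\qquad K+M=RB\,.
\end{equation}
Smoothness enters only through \eqref{eq:rolling}. Dilations and translations of $K$ do not change the standardized intrinsic volumes, so we assume that $\vol(K)=1$ and $0\in L$.

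\subsection*{Intrinsic volumes.}
The intrinsic volumes of a non-empty compact convex set $Q$ are defined by Steiner's formula
\begin{equation}\label{eq:Steiner}
\vol(Q+\rho B)=\sum_{k=0}^n\kappa_{n-k}\,\rho^{n-k}\,V_k(Q)\,,\qquad\rho\geq0\,.
\end{equation}
The functional $V_k$ is non-negative, continuous, increasing under inclusion and homogeneous of degree $k$. A polynomial of degree at most $n$ is determined by its values at $0,\ldots,n$, so there are real constants $\alpha_\rho$, depending only on $n$ and $j$, with
\begin{equation}\label{eq:inversion}
V_j(Q)=\sum_{\rho=0}^n\alpha_\rho\vol(Q+\rho B)\,.
\end{equation}

\begin{lemma}\label{lem:layer}
If $Q$ is compact and convex, $A$ is a ball of radius $t$ and $s\geq0$, then
\[
\vol\bigl(A\cap((Q+sB)\setminus Q)\bigr)\leq n3^{n-1}\kappa_n\,s\,t^{n-1}\,.
\]
\end{lemma}

\begin{proof}
For $s\geq t$ the volume of $A$ already obeys the bound. For $s<t$, let $A'$ be the concentric ball of radius $2t$ and put $Q':=Q\cap A'$. The set in question lies in $(Q'+sB)\setminus Q'$. By \eqref{eq:Steiner} and monotonicity, its volume is at most $\vol(A'+sB)-\vol(A')=\kappa_n((2t+s)^n-(2t)^n)$.
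\end{proof}

\subsection*{Caps and inner parallel bodies.}
For a constant $a>0$, to be fixed in Lemma \ref{lem:core}, put
\[
\eps:=\Bigl(\frac{a\log N}{N}\Bigr)^{\frac2{n+1}}\qquad\text{and}\qquad K^-:=L+(r-\eps)B\,,
\]
where $N$ is so large that $\eps\leq\min\{1,r/2\}$. Then $\frac r2B\subseteq K^-$, $K=K^-+\eps B$ and $h_{K^-}(u)=h_K(u)-\eps$ for unit vectors $u$. For such $u$, consider the caps
\[
C(Q,u):=\{y\in Q:\langle y,u\rangle>h_Q(u)-\eps\}\,.
\]
Since support functions add, $C(Q+Q',u)$ contains a translate of $C(Q,u)$. By \eqref{eq:rolling} we may therefore compare with caps of the balls $rB$ and $(R+\rho)B$, which gives
\begin{equation}\label{eq:caps}
\vol C(K,u)\geq c_0\,\eps^{\frac{n+1}2}\qquad\text{and}\qquad\operatorname{diam}C(K+\rho B,u)\leq2\sqrt{2(R+\rho)\eps}
\end{equation}
for $\rho\geq0$, where $c_0>0$ depends only on $n$ and $r$. The next lemma is an easy analogue of the floating body estimate of B\'ar\'any and Dalla \cite{BaranyDalla}.

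\begin{lemma}\label{lem:core}
One can choose $a=a(n,K)$ such that $\PP(K^-\not\subseteq[X_2,\ldots,X_N])\leq N^{-4}$ for large $N$.
\end{lemma}

\begin{proof}
Almost surely $P:=[X_2,\ldots,X_N]$ is a full-dimensional polytope. If $K^-\not\subseteq P$, then $h_P(u)<h_K(u)-\eps$ for the outer unit normal $u$ of some facet of $P$. Thus $n$ of the points determine $u$ up to sign, and the other $N-1-n$ points avoid $C(K,u)$. By \eqref{eq:caps}, the probability of this is at most $2N^n(1-c_0a\log N/N)^{N-1-n}\leq2N^{n-c_0a/2}$ for large $N$. Take $a:=2(n+5)/c_0$.
\end{proof}

\subsection*{A bound for normal approximation.}
Write $X:=(X_1,\ldots,X_N)$. For $x\in K^N$, let $x^i$ be obtained by replacing $x_i$ with the origin. For a function $g$ on $K^N$, put
\[
g^i(x):=g(x^i)\qquad\text{and}\qquad D_ig:=g-g^i\,.
\]
The operators $D_i$ commute, and $D_iD_i=D_i$. Inside expectations, variances and the $L^2$-norm $\|\cdot\|_2$, functions on $K^N$ are evaluated at $X$. We use two standard facts. The first is Stein's bound \cite[Lemma 2.4]{CGS}: for integrable $W$,
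\begin{equation}\label{eq:Stein}
\dW(W,G)\leq\sup_\varphi\bigl|\EE[\varphi'(W)-W\varphi(W)]\bigr|\,,
\end{equation}
where $\varphi$ ranges over the bounded differentiable functions for which $|\varphi'|\leq1$ and $\varphi'$ is $2$-Lipschitz. The second is the Efron--Stein inequality \cite[Theorem 3.1]{BLM}, which was applied to random polytopes by Reitzner \cite{Reitzner03}. As $g^k$ does not depend on $x_k$, it gives for bounded measurable $g$
\begin{equation}\label{eq:ES}
\Var g\leq\sum_{k=1}^N\|D_kg\|_2^2\,.
\end{equation}

Combining \eqref{eq:Stein} with \eqref{eq:ES} is the method of Chatterjee \cite{Chatterjee}, and the use of martingale differences in Step 1 below is also known, see \cite{ChenRoellin,Dung,ShaoZhang}. The following form of the bound is designed to keep the sum of second-order differences intact.

\begin{lemma}\label{lem:normal}
Let $f:K^N\to\RR$ be bounded and measurable with $\sigma^2:=\Var f>0$. Suppose that $|D_if|\leq b$ on $K^N$ for all $i$, and put $Y_k:=\sum_{i=1}^N|D_kD_if|$. Then
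\[
\dW\Bigl(\frac{f(X)-\EE f}{\sigma},G\Bigr)\leq\frac{7b}{\sigma^2}\Bigl(\sum_{k=1}^N\|Y_k\|_2^2\Bigr)^{1/2}\,.
\]
\end{lemma}

\begin{proof}
We may assume that $\EE f=0$ and $\sigma=1$. Let $E_i$ be the operator that integrates out $x_{i+1},\ldots,x_N$, and consider the martingale differences
\[
\xi_i:=(E_i-E_{i-1})f=(E_i-E_{i-1})D_if\,.
\]
They satisfy $\sum_i\xi_i=f$, $\sum_i\EE\xi_i^2=1$ and $|\xi_i|\leq2b$.

\emph{Step 1.} Put $T:=\sum_i\xi_iD_if$. Integrating $\xi_i$ over $x_i$ gives zero, so $\xi_i$ is orthogonal to every bounded function of $f^i$. Hence $\EE T=\sum_i\EE[\xi_if]=1$, and for $\varphi$ as in \eqref{eq:Stein},
\[
\EE[f\varphi(f)]=\sum_i\EE\bigl[\xi_i\,(\varphi(f)-\varphi(f^i))\bigr]\,.
\]
Since $|\varphi(f)-\varphi(f^i)-\varphi'(f)D_if|\leq(D_if)^2\leq bY_i$, it follows from \eqref{eq:Stein}, the Cauchy--Schwarz inequality and \eqref{eq:ES} that
\begin{equation}\label{eq:step1}
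\dW(f(X),G)\leq\EE|T-1|+b\sum_i\EE[|\xi_i|Y_i]\leq\Bigl(\sum_k\|D_kT\|_2^2\Bigr)^{1/2}+b\Bigl(\sum_k\|Y_k\|_2^2\Bigr)^{1/2}\,.
\end{equation}

\emph{Step 2.} It remains to show that $\|D_kT\|_2\leq6b\|Y_k\|_2$. Fix $k$ and put $Z_i:=|D_kD_if|$. The difference $D_k\xi_i$ equals $(E_i-E_{i-1})D_kD_if$ if $k<i$, equals $E_iD_kD_if$ if $k=i$, and vanishes if $k>i$. So the product rule $D_k(gh)=(D_kg)h+g^kD_kh$ yields
\begin{equation}\label{eq:step2}
|D_kT|\leq b\sum_iE_iZ_i+b\sum_iE_{i-1}Z_i+2bY_k\,.
\end{equation}
Both sums have $L^2$-norm at most $2\|Y_k\|_2$. This is the dual form of Doob's inequality \cite{BDG}, and we recall its proof. The partial sum $S_i:=\sum_{\ell\leq i}E_\ell Z_\ell$ depends only on $x_1,\ldots,x_i$, so
\[
\|S_N\|_2^2\leq2\sum_i\EE[S_i\,E_iZ_i]=2\sum_i\EE[S_iZ_i]\leq2\,\EE[S_NY_k]\leq2\|S_N\|_2\|Y_k\|_2\,.
\]
The same argument applies with $E_{i-1}$ in place of $E_i$. Now \eqref{eq:step1} and \eqref{eq:step2} give the claim.
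\end{proof}

\section{Proof of Theorem \ref{thm:CLT}}\label{sec:Proof}

We apply Lemma \ref{lem:normal} to
\[
f(x):=V_j(P(x))\,,\qquad\text{where}\quad P(x):=[K^-,x_1,\ldots,x_N]\,,\quad x\in K^N\,.
\]
As $0\in K^-$, passing from $x$ to $x^i$ amounts to deleting the point $x_i$. By Lemma \ref{lem:core},
\begin{equation}\label{eq:close}
0\leq f(X)-V_j(K_N)\leq V_j(K)\qquad\text{and}\qquad\PP\bigl(f(X)\neq V_j(K_N)\bigr)\leq N^{-4}\,.
\end{equation}
The first of the following two lemmas bounds the differences of $f$, and the second its variance.

\begin{lemma}\label{lem:differences}
The following estimates hold uniformly in $x,x'\in K^N$ and $k\in\{1,\ldots,N\}$.
\begin{itemize}
\item[\rm(i)] If $x$ and $x'$ differ only in the first coordinate, then $|f(x)-f(x')|\ll\eps^{\frac{n-1}2}\,|x_1-x_1'|$.
\item[\rm(ii)] $\sum_{i=1}^N|D_kD_if(x)|\ll\eps^{\frac{n+1}2}\,\mathbf 1\{x_k\notin K^-\}$.
\end{itemize}
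\end{lemma}

\begin{proof}
By \eqref{eq:inversion} it suffices to prove both estimates for $f_\rho(x):=\vol(P(x)+\rho B)$, where $\rho\in\{0,\ldots,n\}$ is fixed. We first show that for each $z\in K$ there is a ball $A(z)$ of radius $\ll\sqrt\eps$ such that
\begin{equation}\label{eq:local}
([P,z]+\rho B)\setminus(P+\rho B)\subseteq A(z)\qquad\text{for all compact convex $P$ with }K^-\subseteq P\subseteq K\,.
\end{equation}
Write $z=w+rv$ with $w\in L$ and $|v|\leq1$. Let $y$ belong to the left-hand side, and choose a unit vector $u$ with $\langle y,u\rangle>h_P(u)+\rho$. As $y\in[P,z]+\rho B$, this forces
\[
\langle z,u\rangle>h_P(u)\geq h_K(u)-\eps=h_L(u)+r-\eps\,.
\]
Thus $y$ and $z+\rho u$ both lie in $C(K+\rho B,u)$, and $|y-z-\rho u|\ll\sqrt\eps$ by \eqref{eq:caps}. Moreover, $r\langle v,u\rangle>r-\eps$, so $|u-v|^2\leq2\eps/r$. Hence $y$ is at distance $\ll\sqrt\eps$ from $z+\rho v$, which proves \eqref{eq:local}.

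(i) Put $s:=|x_1-x_1'|$ and $Q:=P(x')+\rho B$. The set $(P(x)+\rho B)\setminus Q$ lies in $(Q+sB)\setminus Q$. By \eqref{eq:local} with $P=P(x^1)\subseteq P(x')$, it also lies in $A(x_1)$. Lemma \ref{lem:layer} gives $f_\rho(x)-f_\rho(x')\ll s\,\eps^{(n-1)/2}$, and the roles of $x$ and $x'$ can be exchanged.

(ii) If $x_k\in K^-$, all terms vanish. Otherwise, write $f_\rho=\int_{\RR^n}\chi_y\,\dint y$ with $\chi_y(x):=\mathbf 1\{y\in P(x)+\rho B\}$. By \eqref{eq:local}, whatever the other coordinates are, $D_k\chi_y(x)$ vanishes unless $y$ lies in
\[
U:=A(x_k)\cap\bigl((K+\rho B)\setminus(K^-+\rho B)\bigr)\,.
\]
The same is then true of $D_kD_i\chi_y(x)=D_iD_k\chi_y(x)$. Lemma \ref{lem:layer} with $s=\eps$ shows that $\vol(U)\ll\eps^{(n+1)/2}$.

Next, $\sum_i|D_i\chi_y|\leq n+1$ on $K^N$. Indeed, if $\chi_y(x)=0$, all terms vanish at $x$. If $\chi_y(x)=1$, then by Carath\'eodory's theorem $y$ is within distance $\rho$ of the convex hull of at most $n+1$ points of $K^-\cup\{x_1,\ldots,x_N\}$, and deleting any other $x_i$ has no effect. Using this bound at $x$ and at $x^k$, we get
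\[
\sum_i|D_kD_if_\rho(x)|\leq\int_U\sum_i\bigl(|D_i\chi_y(x)|+|D_i\chi_y(x^k)|\bigr)\,\dint y\leq2(n+1)\vol(U)\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:variance}
We have $\sigma^2:=\Var f\gg N^{-2}\,\eps^{-\frac{n-1}2}$.
\end{lemma}

\begin{proof}
Let $\|z\|_K:=\min\{t\geq0:z\in tK\}$, and write $X_1=\tau Z$ with $\tau:=\|X_1\|_K$ and $Z\in\partial K$. Then $\tau$ and $Z$ are independent, and $\PP(\tau\leq t)=t^n$ for $t\in[0,1]$. The maximum $\mu:=\max_i\|X_i\|_K$ has distribution function $t^{nN}$ on $[0,1]$, so $\EE\mu^j=nN/(nN+j)$. Given that $\mu=t$ and that the maximum is attained at $i=1$, the vector $X/t$ is distributed as $(Z,X_2,\ldots,X_N)$. By symmetry and the homogeneity of $V_j$, we obtain
\begin{equation}\label{eq:Crofton}
\EE V_j([Z,X_2,\ldots,X_N])=\Bigl(1+\frac j{nN}\Bigr)\,\EE V_j(K_N)\,.
\end{equation}
This identity is an instance of Crofton's differential equation, see \cite{EisenbergSullivan}.

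Put $g(z):=\EE f(z,X_2,\ldots,X_N)-\EE f$ for $z\in K$. By Lemma \ref{lem:core}, $\EE V_j(K_N)\geq\frac12V_j(\frac r2B)$. Hence \eqref{eq:close} and \eqref{eq:Crofton} show that, for some constant $c_1>0$ and large $N$,
\[
\EE g(Z)\geq\frac j{nN}\,\EE V_j(K_N)-\frac{V_j(K)}{N^4}\geq\frac{2c_1}N\,.
\]
By Lemma \ref{lem:differences}(i), there is a constant $c_2>0$ with $|g(tZ)-g(Z)|\leq c_2\,\eps^{(n-1)/2}(1-t)$ for $t\in[0,1]$. Therefore
\[
\EE g(tZ)\geq\frac{c_1}N\quad\text{for }1-\delta\leq t\leq1\,,\qquad\text{where}\quad\delta:=\frac{c_1}{c_2N\eps^{(n-1)/2}}\,.
\]
Note that $\delta\to0$. Conditioning on $\tau$ and using Jensen's inequality, we find
\[
\EE g(X_1)^2\geq\PP(\tau\geq1-\delta)\,\frac{c_1^2}{N^2}\geq\frac{c_1^2\,\delta}{N^2}\,.
\]
Finally, the variables $g(X_i)=\EE[f(X)-\EE f\mid X_i]$ are independent and centred, and their sum is an orthogonal projection of $f(X)-\EE f$ in $L^2$ (the first term of the Hoeffding decomposition). Thus $\sigma^2\geq N\,\EE g(X_1)^2\geq c_1^2\delta/N$, as claimed.
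\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CLT}]
Recall that $\eps^{(n+1)/2}=a\log N/N$. The term $i=k$ in Lemma \ref{lem:differences}(ii) shows that Lemma \ref{lem:normal} applies with $b\ll\log N/N$. Since $\PP(X_k\notin K^-)=\vol(K\setminus K^-)\ll\eps$ by \eqref{eq:Steiner}, the full sum gives $\|Y_k\|_2\ll\sqrt\eps\,\log N/N$. Lemma \ref{lem:variance} reads $\sigma^2\gg\eps/(N\log N)$. With $W:=f(X)-\EE f$, we conclude that
\begin{equation}\label{eq:rate}
\dW\Bigl(\frac W\sigma,G\Bigr)\ll\frac{N\log N}{\eps}\Bigl(\frac{\log N}N\Bigr)^2\sqrt{N\eps}=\frac{(\log N)^3}{\sqrt{N\eps}}\ll N^{-\frac12+\frac1{n+1}}\,(\log N)^{3-\frac1{n+1}}\,.
\end{equation}
It remains to replace $W$ with $W':=V_j(K_N)-\EE V_j(K_N)$. By \eqref{eq:close} we have $\|W-W'\|_2\ll N^{-2}$, while $\|W\|_2=\sigma\gg N^{-1}$ by Lemma \ref{lem:variance}. So $\|W'\|_2>0$ for large $N$, and
\[
\dW\Bigl(\frac{W'}{\|W'\|_2},\frac W\sigma\Bigr)\leq\Bigl\|\frac{W'}{\|W'\|_2}-\frac W\sigma\Bigr\|_2\leq\frac{2\|W-W'\|_2}\sigma\ll\frac1N\,.
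\]
This is smaller than the right-hand side of \eqref{eq:rate}, and the triangle inequality finishes the proof.
\end{proof}

\end{document}
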